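\documentclass[oneside,10pt]{amsart}
\usepackage{fullpage,amssymb,enumerate}
\usepackage[parfill]{parskip}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\un}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\M}{\mathcal M}
\newcommand{\T}{\mathcal T}
\newcommand{\Z}{\mathcal Z}
\newcommand{\B}{\mathcal B}
\newcommand{\PP}{\mathcal P}
\newcommand{\bb}{\mathfrak b}
\newcommand{\ww}{\mathfrak w}
\newcommand{\cg}{\ast|\cdot|^\gamma}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Failure of conditional boundedness]{Failure of conditional boundedness for the non-cutoff Boltzmann equation with very soft potentials in a domain}
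\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For hard and moderately soft potentials, solutions of the non-cutoff Boltzmann equation in a bounded domain obey a pointwise bound that depends only on their mass, energy and entropy densities and on the size of the boundary data. We prove that this is false for every very soft potential in dimension three, inverse power laws included. We construct stationary solutions in smooth bounded domains with uniformly bounded in-flow data, uniformly controlled hydrodynamical quantities and arbitrarily large supremum. They can be taken uniformly bounded in $L^\infty_xL^p_v$ for any given $p<3/(3+\gamma+2s)$, the exponent above which a conditional bound is known. The mechanism is the evaporative cooling of a thin beam by small obstacles.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The Boltzmann equation}
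Let $\Omega\subset\R^3$ be a smooth bounded domain. We study non-negative solutions of
\begin{equation}\label{e:boltz}
(\partial_t+v\cdot\nabla_x)f=Q(f,f),\qquad t>0,\ x\in\Omega,\ v\in\R^3,
\end{equation}
where
\[
Q(g,f)(v)=\iint_{\R^3\times\mathbb S^2}\big(g(v_*')f(v')-g(v_*)f(v)\big)|v-v_*|^\gamma b(\cos\theta)\dd\sigma\dd v_*.
\]
Here $v',v_*'=\frac{v+v_*}2\pm\frac{|v-v_*|}2\sigma$, and $\theta$ is the angle between $\sigma$ and $v-v_*$. The kernel has no cutoff and the potential is \emph{very soft}:
\begin{equation}\label{e:kernel}
b(\cos\theta)+b(-\cos\theta)\approx\theta^{-2-2s}\ \text{ on }(0,\pi/2],\qquad s\in(0,1),\qquad -3<\gamma<-2s.
\end{equation}
Inverse power laws have $\gamma=1-4s$, and they are very soft when $s>1/2$. We impose the in-flow condition $f=f_b$ on $\Gamma_-=\{(x,v)\in\partial\Omega\times\R^3: v\cdot n(x)<0\}$, with $n$ the outer normal.

\subsection{Hydrodynamical quantities}
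The conditional regularity programme deals with solutions that satisfy, at every $(t,x)$,
\begin{equation}\label{e:hydro}
0<m_0\le\int f\dd v\le M_0,\qquad\int f|v|^2\dd v\le E_0,\qquad\int f\ln f\dd v\le H_0.
\end{equation}
For $\gamma+2s>0$, Z.~Ouyang and L.~Silvestre \cite{OS} deduced from \eqref{e:hydro} that
\begin{equation}\label{e:bound}
f(t,x,v)\le C\big(1+t^{-\frac3{2s}}\big),
\end{equation}
and C.~Imbert and A.~Loher \cite{IL} added polynomial decay in $v$. In both results $C$ depends only on the kernel, the constants in \eqref{e:hydro} and a bound on $f_b$. It depends neither on the initial datum nor on $\Omega$. The extension to very soft potentials is left open in \cite{IL}. Its periodic counterpart is among the open problems of \cite{IS2}, where the $L^\infty$ bound is singled out as the main obstacle.

\subsection{The collision operator}
Set $\nu=-(\gamma+2s)>0$. We can redistribute $b$ between the angles $\theta$ and $\pi-\theta$ without changing $Q(f,f)$. With the choice made in \cite[Sections 3--5]{Sil}, and by the cancellation lemma \cite{ADVW},
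\[
Q(g,f)=L_gf+c_b(g\cg)f,\qquad L_gf(v)=\mathrm{p.v.}\int\big(f(v+\xi)-f(v)\big)K_g(v,v+\xi)\dd\xi,
\]
where $c_b>0$ and
\begin{equation}\label{e:K}
K_g(v,v+\xi)=|\xi|^{-3-2s}\int_{y\perp\xi}g(v+y)|y|^{1-\nu}\,\tilde b\dd y,\qquad\tilde b=\tilde b(|\xi|/|y|)\approx1.
\end{equation}

\subsection{Stationary solutions}
Our examples do not depend on time.

\begin{definition}\label{d:sol}
A \emph{stationary solution} with in-flow data $f_b$ is a continuous function $f\ge0$ on $(\Omega\times\R^3)\cup\Gamma_-$ such that $\sup\br v^6f<\infty$, $f=f_b$ on $\Gamma_-$,
\begin{equation}\label{e:diss}
\iiint(f(x,v')-f(x,v))^2K_f(v,v')\dd v'\dd v\dd x<\infty,
\end{equation}
and $v\cdot\nabla_xf=Q(f,f)$ in the sense of distributions.
\end{definition}

Such a function solves \eqref{e:boltz} for all times. It is bounded, and \eqref{e:diss} gives it the $H^s$ regularity in $v$ that the energy method of \cite{OS,IL} requires.

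\subsection{Main result}

\begin{theorem}[Unbounded amplification]\label{t:main}
Assume \eqref{e:kernel}. Let $\kappa_1\in(3+\gamma+2s,3)$ and $q\ge6$. There are constants $C,c>0$ with the following property. For every $A>0$ there exist a connected domain $\Omega\subset B_1$ with $C^\infty$ boundary, a velocity $V_*\in B_2$ and a stationary solution $f$ in $\Omega$ with in-flow data $f_b$, such that
\begin{enumerate}[(i).]
\item $f_b\le C\br v^{-q}$ on $\Gamma_-$;
\item $c\,\un_{\{|v-2e_3|<1/4\}}\le f\le C|v-V_*|^{-\kappa_1}\br v^{\kappa_1-q}$ in $\Omega\times\R^3$;
\item $f\ge A$ on a non-empty open set.
\end{enumerate}
\end{theorem}

Since $\kappa_1<3$, property (ii) implies \eqref{e:hydro} with constants independent of $A$. It also bounds weighted $L^p_v$ norms for $p<3/\kappa_1$. This gives the next statement.

\begin{corollary}[No conditional bound]\label{c:main}
Assume \eqref{e:kernel}. There is no estimate $f(t,x,v)\le C(t)$ for solutions of \eqref{e:boltz} in which $C(t)$ depends only on the kernel, the constants in \eqref{e:hydro} and $\sup\br v^qf_b$. This holds for every $q$. It remains so if $C(t)$ may also depend on $\sup_{t,x}\|\br v^kf\|_{L^p_v}$, for any $k\ge0$ and $1\le p<\frac3{3+\gamma+2s}$.
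\end{corollary}

\begin{remark}[Thresholds]
In view of \cite{OS}, the estimate \eqref{e:bound} holds or fails according to the sign of $\gamma+2s$. For $\gamma+2s<0$ and periodic solutions, L.~Silvestre \cite[Theorem 1.2]{Sil} obtained a pointwise bound from \eqref{e:hydro} and a weighted $L^p_v$ bound with $p>3/(3+\gamma+2s)$. Corollary~\ref{c:main} covers all exponents below this value.
\end{remark}

\begin{remark}[Scope]\label{r:scope}
The domain depends on $A$: it is a solid with many small holes. The theorem disproves the estimate in the form in which it is known for $\gamma+2s>0$. It does not exclude an estimate on the torus, or one whose constant depends on the smoothness of $\partial\Omega$ or on the supremum of the initial datum. It is not a finite time blow-up result.
\end{remark}

\subsection{Comments}

\paragraph{\sc Consequence for the known methods.}
The proofs in \cite{Sil,IMS,OS,IL} compare $f$ with barriers that do not depend on $x$, and they use nothing about the geometry of the domain. No argument with this feature can give a conditional bound for very soft potentials.

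\paragraph{\sc Supercritical beams.}
Let $\M(w)=e^{-|w|^2/2}$, and consider a beam $A\M((v-V)/r)$ with $V$ close to $e_3$. Its collision time is $\tau=1/(Ar^{3+\gamma})$. The ambient gas provided by \eqref{e:hydro} needs a time $r^{2s}$ to spread it. Suppose that $A=r^{-\bar\kappa}$ with $3+\gamma+2s<\bar\kappa<3$, which is possible exactly when $\gamma+2s<0$. Then the beam has small mass and $\tau\ll r^{2s}$. To leading order it follows the homogeneous equation, with $x_3$ as time. Our task is to decrease $r$ indefinitely while $A\approx r^{-\bar\kappa}$.

\paragraph{\sc Evaporative cooling.}
Removing the far tail of a Maxwellian costs little mass and comparatively much energy. After relaxation the gas is colder and its peak is higher. This is the evaporative cooling of atomic physics \cite{Hess}; for beams, see \cite{Man}. We call one such operation a \emph{cut}.

\paragraph{\sc Masks.}
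The tail is removed by a thin layer of obstacles that meets every line whose direction is in a given set, and almost no other line. We obtain it from the Venetian blind construction of geometric measure theory \cite{Dav,Fal}. The obstacles emit a fixed Maxwellian, so they act on the beam as absorbers.

\paragraph{\sc Wiping.}
Each cut leaves behind particles that are too far from the core, in velocity, to thermalise. Masks select directions and cannot select speeds, so these particles would accumulate. We remove them with two successive fine gratings that have disjoint slits. Collisions refill the core between the gratings, so the core only loses a fixed fraction of its mass. The far particles hardly collide and are stopped. This \emph{wipe} restores the decay in velocity that the cuts consume, and it allows us to iterate.

\subsection{Review of literature}

\paragraph{\sc Conditional regularity.}
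On the torus, the pointwise bound is due to L.~Silvestre \cite{Sil}, the decay estimates to C.~Imbert, C.~Mouhot and L.~Silvestre \cite{IMS}, and the H\"older and $C^\infty$ estimates to C.~Imbert and L.~Silvestre \cite{IS1,IS2}. The works closest to ours are \cite{OS,IL}. We borrow from them the use of truncations to compare a weak solution with a barrier.

\paragraph{\sc Very soft potentials.}
The homogeneous equation does not blow up for the physical kernels, because the Fisher information decreases \cite{GS,ISV}. For the inhomogeneous equation, the available bounds and continuation criteria assume more than \eqref{e:hydro}; see \cite{Sil,HST} and the recent work of W.~Golding, C.~Henderson and L.~Silvestre \cite{GHS}.

\paragraph{\sc Singularities.}
Blow-up has been obtained for very hard potentials, for the Landau equation in \cite{BCG} and for the cutoff Boltzmann equation in \cite{JSW}. In \cite{BCG} the solution stays bounded and its mass and energy densities blow up. Here the roles are reversed.

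\subsection{Open questions}
Besides the cases listed in Remark~\ref{r:scope}, we do not treat reflecting boundary conditions or the critical case $\gamma+2s=0$. It would be particularly interesting to carry out infinitely many cooling steps in a single domain.

\subsection{Notation}
We write $\br v=(1+|v|^2)^{1/2}$, $x=(x_\perp,z)$ and $v=(v_\perp,v_3)$. The function $\chi$ is a smooth cutoff with $\un_{B_1}\le\chi\le\un_{B_2}$. We use
\[
\mu(v)=e^{-|v|^2},\qquad W_a(w)=(1+|w|^2/q)^{-a/2}\quad(a\in[q,q+1]),\qquad\Z=\{|v-e_3|<1/4\}.
\]
For $q\ge10$ we have $\M\le\frac32W_a$, and $\int W_a$ is bounded independently of $q$. An inequality holds \emph{just before} a given height or time if it holds almost everywhere on some interval ending there.

\subsection{Constants}\label{s:constants}
We set $\nu_1=\min(\nu,1)$ and fix $3-\nu<\kappa<\kappa_2<\bar\kappa<\kappa_1$. The other parameters are chosen in the following order.
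\begin{enumerate}[(i).]
\item The exponent $q$, which we are free to increase, and $\eta_0$ (Proposition~\ref{p:relax}).
\item The parameters $R$, $J$, $\eta$ of the cuts (Lemma~\ref{l:cut} and \S\ref{s:steps}).
\item The parameters $t_0$, $\varrho$, $\eta'\le\eta$ and $\nu'\le\nu_1$ of the wipes (\S\ref{s:wipe}).
\item The duration $T$ of the cuts and a radius $K_2$ (\S\ref{s:cut}).
\item The initial width $r_0$ of the beam.
\item The number $N$ of steps, a penalisation constant $\Sigma$, the masks, and their period $\ell$.
\end{enumerate}
Only (vi) depends on $A$. Constants that depend on $N$ and $r_0$, but not on the masks or on $\ell$, are written $C_N$.

\section{Preliminaries}

\subsection{The collision operator}

\subsubsection{Upper bound}
Exchanging the integrals in \eqref{e:K} gives
\begin{equation}\label{e:swap}
\int\Phi(\xi)K_g(v,v+\xi)\dd\xi=\int g(v+y)|y|^{-\nu}\int_{\xi\perp y}\Phi(\xi)\,\tilde b\,|\xi|^{-2-2s}\dd\xi\dd y.
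\end{equation}
With $\Lambda_g=g\ast|\cdot|^{-\nu}$, it follows that
\begin{equation}\label{e:upper}
\int\min(1,|\xi|^2/\rho^2)K_g(v,v+\xi)\dd\xi\lesssim\rho^{-2s}\Lambda_g(v),\qquad\rho>0.
\end{equation}
The kernel is even in $\xi$, so first order terms drop out of Taylor expansions.

\subsubsection{Weak continuity}\label{s:weak}
For $\varphi\in C_c^2$ we have $\br{Q(g,f),\varphi}=\iint g(v_*)f(v)\mathcal A\varphi(v,v_*)\dd v_*\dd v$, where
\[
\mathcal A\varphi=|v-v_*|^\gamma\int(\varphi(v')-\varphi(v))b\dd\sigma.
\]
This kernel is $O(|v-v_*|^{\gamma+1})$ near the diagonal and $O(|v-v_*|^{-\nu})$ at infinity. By \eqref{e:upper}, the part of $f$ outside a large ball $B_\rho$ contributes $O(\rho^{-2s}\|f\|_\infty\|\Lambda_g\|_\infty)$. Recall that $\kappa>3-\nu$. Hence on any set $\{0\le f,g\le\Lambda\br v^{-\kappa}\}$ the map $(g,f)\mapsto\br{Q(g,f),\varphi}$ is bounded and continuous for weak-$*$ convergence.

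\subsubsection{Coercivity and H\"older estimate}
We say that a bounded function is in the \emph{energy class} if it is locally $L^2$ in $(t,x)$ with values in $H^s_{\rm loc}(\R^3_v)$.

\begin{theorem}[{\cite[Theorems 1.5 and 4.1, Section 3]{IS1}}]\label{t:IS}
Suppose that $0\le g\le\Lambda\br v^{-\kappa}$ and $\int_{B_\Lambda}g\dd v\ge1/\Lambda$ at almost every $(t,x)$. Then the bilinear form of $-L_g$ is bounded on $H^s$ functions supported in a given ball, and coercive on them modulo $L^2$. A solution in the energy class of $(\partial_t+v\cdot\nabla_x)f=L_gf+S$ satisfies interior H\"older estimates, valid up to the final time. The constants depend only on $\Lambda$, $\|f\|_\infty$, $\|S\|_\infty$ and the cylinder.
\end{theorem}

In \cite[Section 3]{IS1} the upper bounds and cancellation conditions on $K_g$ are expressed through the convolutions of $g$ with $|\cdot|^{-\nu}$, $|\cdot|^\gamma$ and, for $s\ge1/2$, $|\cdot|^{\gamma+1}$. These are bounded here. The lower bounds are monotone in $g$, so they can be applied to $g\un_{B_\Lambda}$.

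\subsubsection{Chain rule}
\begin{lemma}[Chain rule]\label{l:chain}
Let $g\lesssim\br v^{-q}$ be as in Theorem~\ref{t:IS}, and let $f$ be a solution in the energy class of $v\cdot\nabla_xf-L_gf=S$ with $S$ bounded. Let $G$ be bounded, Lipschitz in $x$ and $C^2$ in $v$, with bounded derivatives. If $h=\pm(f-G)$ satisfies $h_+\lesssim\br v^{-q}$, then
\begin{equation}\label{e:chain}
\operatorname{div}_x\int vh_+^2\dd v+c_b\int(g\cg)h_+^2\dd v\le\pm2\int h_+(S+L_gG-v\cdot\nabla_xG)\dd v.
\end{equation}
The same holds with $\partial_t$ in place of $v\cdot\nabla_x$.
\end{lemma}

\begin{proof}
We have $v\cdot\nabla_xh\in L^2_xH^{-s}_v$ locally. After mollifying in $x$, we may therefore test with $2h_+\chi(v/\rho)$. By convexity $2h_+L_gh\le L_g(h_+^2)$. Let $\rho\to\infty$, using the decay of $h_+$. Since $\int Q(g,\varphi)\dd v=0$, we have $\int L_g(h_+^2)\dd v=-c_b\int(g\cg)h_+^2\dd v$.
\end{proof}

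\subsection{A pointwise estimate}

\begin{lemma}[Pointwise estimate]\label{l:point}
Let $V\in\R^3$, $r>0$ and $u(v)=(r^2+|v-V|^2)^{1/2}$. Let $P_1,P_2>0$ be non-increasing on $(0,\infty)$, with $P_i(t/2)\lesssim P_i(t)$. Assume $0\le g\le P_1(u)$ and $|\varphi|+u|\nabla\varphi|+u^2|D^2\varphi|\lesssim P_2(u)$. Set
\[
m_i=\int_0^uP_i(t)t^2\dd t,\qquad n_1=\int_u^\infty P_1(t)t^{2-\nu}\dd t,\qquad E=u^\gamma m_1P_2(u)+u^{-3-2s}n_1m_2.
\]
Then $\Lambda_g\lesssim u^{-\nu}m_1+n_1$ and
\[
|L_g\varphi|+(g\cg)P_2(u)+\int_{|\xi|>u/2}|\varphi(v+\xi)|K_g(v,v+\xi)\dd\xi\lesssim E.
\]
If $r=1$, then also $|L_g(\psi\varphi)|\lesssim\|\psi\|_{C^2}(E+\Lambda_gP_2(u))$. The same bounds hold with $b$ replaced by $b\un_{\theta>\theta_0}$, uniformly in $\theta_0$.
\end{lemma}

\begin{proof}
Split the $v_*$ integral into $\{|v_*-v|\le u/2\}$, the rest of $\{|v_*-V|\le2u\}$, and the remainder. Since $u^3P_i(u)\lesssim m_i$, we get the bound on $\Lambda_g$ and $g\cg\lesssim u^\gamma m_1+u^{-2s}n_1$. Hence $(g\cg)P_2+u^{-2s}\Lambda_gP_2\lesssim E$.

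By Taylor's formula and \eqref{e:upper}, the jumps $|\xi|\le u/2$ contribute $O(u^{-2s}\Lambda_gP_2)$. So do the term $\varphi(v)$ and the term $\varphi(v+\xi)$ for those larger jumps with $u(v+\xi)\ge u/2$.

Suppose now that $u(v+\xi)<u/2$. Then $|v-V|\ge\frac{\sqrt3}2u$ and $|v+\xi-V|<u/2$, so the plane $v+\xi^\perp$ is at distance at least $u/2$ from $V$. Thus $u(v+y)\gtrsim u+|y|$ for $y\perp\xi$, and \eqref{e:K} gives $K_g(v,v+\xi)\lesssim u^{-3-2s}n_1$. The integral of $|\varphi|$ over this region is $O(m_2)$.

With a factor $\psi$, apply Taylor's formula only for $|\xi|\le1/2$. The jumps $1/2<|\xi|\le u/2$ then contribute $O(\Lambda_gP_2)$. Only the upper bound on $\tilde b$ has been used.
\end{proof}

\subsection{Masks}
We parametrise lines in $\mathbb T^2\times\R$ as $y_\perp=y^0+\omega y_3$, with $y^0\in\mathbb T^2=(\R/\mathbb Z)^2$ and $\omega\in[-L,L]^2$. A \emph{lens} is a closed ellipsoid of revolution about a vertical axis, with horizontal radius at most $1/8$.

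\begin{lemma}[Masks]\label{l:mask}
Let $L,\delta_0>0$, and let $\T\subset\R$ be a locally finite union of open intervals. There is a finite family of arbitrarily thin lenses in $\mathbb T^2\times(0,1)$, lying in disjoint horizontal slabs, such that
\begin{enumerate}[(i).]
\item every line with $\omega_1\notin\T$ meets the interior of a lens;
\item the lines with $\omega_1\in\T$ that meet a lens form a set of measure at most $\delta_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We work first in the plane $(y_1,y_3)$. Let $I$ be one of the finitely many compact intervals that form $[-L,L]\setminus\T$, and let $I'$ be a slightly larger open interval. Choose linear coordinates $(X,Y)$ such that the direction of the $Y$ axis belongs to $I$. The directions outside $I'$, including the horizontal one, have slopes $\mathrm dY/\mathrm dX$ in a compact interval $I''$. The directions in $I$ have slopes, possibly infinite, at distance at least some $d_0>0$ from $I''$.

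Given a segment of slope $m\in I''$, divide it into many equal parts. Replace each part by a segment with the same centre, with slope $m'\in I''$, and with $X$-length multiplied by $1+|m-m'|/d_0$. For a slope $m''$ coming from $I$ we have $|m-m''|\le|m'-m''|(1+|m-m'|/d_0)$. So the shadow in each direction of $I$ can only increase.

Start from $[0,1]\times\{1/2\}$ and iterate. Move the slope to one end of $I''$ and then to the other, by increments at most $\Delta$. The total $X$-length stays bounded independently of $\Delta$. Every slope of $I''$ is within $\Delta$ of the slope of some generation, whose shadow in that direction has measure $O(\Delta)$. If each subdivision is fine enough, all later generations are so close to this one that their shadow is also $O(\Delta)$. The same holds for a small open neighbourhood of the last generation.

Take the union of these neighbourhoods over all $I$, periodise in $y_1$, and extend independently of $y_2$. For $\Delta$ small and $I'$ close to $I$, we obtain an open set $O$ with properties (i) and (ii). The set of lines in (i) is compact. So there are finitely many small open horizontal discs, with closures in $O$, such that each of these lines meets one of them. By compactness again, this persists when we move the discs slightly to distinct heights. It remains to thicken them into lenses inside $O$.
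\end{proof}

\section{The space-homogeneous equation}

In this section a \emph{solution} is a weakly continuous distributional solution $F\ge0$ of $\partial_tF=Q(F,F)$ with $F\lesssim W_q$. N.~Fournier and H.~Gu\'erin \cite{FG} proved uniqueness among weak solutions with bounded energy that belong to $L^1_tL^p_v$ for some $p>3/(3+\gamma)$. So solutions are determined by their initial data.

By Lemma~\ref{l:point}, $|Q(g,W_a)|\lesssim W_a$ for $0\le g\le6W_a$, also after an angular cutoff. Hence there is $t_*>0$ such that, if $F_0\le\Lambda W_a$ with $\Lambda\le5$, the cutoff equations have solutions bounded by $(\Lambda+1)W_a$ on $[0,t_*]$. Removing the cutoff as in \cite{Vil}, we get a solution with the same bound. It conserves mass, momentum and energy, and it satisfies the entropy inequality with its dissipation term. By uniqueness, all the solutions considered below have these properties from every initial time. By \cite{ADVW}, $\sqrt F\in L^2_tH^s_{\rm loc}$. So they are in the energy class, and Theorem~\ref{t:IS} applies.

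\subsection{Relaxation}

\begin{proposition}[Relaxation]\label{p:relax}
If $q$ is large, there is $\eta_0\in(0,1/2)$ such that the following holds for all $a\in[q,q+1]$. If $0\le F_0\le\M+\eta_0W_a$ and $\|F_0-\M\|_{L^1}\le\eta_0$, then the solution is global and $F\le3W_a$. As $t\to\infty$, it converges in $L^\infty(\R^3)$ to the Maxwellian with the mass, momentum and energy of $F_0$, uniformly with respect to $F_0$.
\end{proposition}

The tail is controlled by the following variant of the barrier estimates of \cite{IMS,GHS}.

\begin{lemma}[Tail barrier]\label{l:tail}
If $q$ is large, there is $K_0$ such that $Q(g,W_a)(w)\le0$ whenever $|w|\ge K_0$, $a\in[q,q+1]$, $0\le g\le4W_a$ and $\int g\ge1$.
\end{lemma}

\begin{proof}
Write $W=W_a$. In this proof $c$ and $C$ do not depend on $q$, and $o(1)$ refers to $|w|\to\infty$ with $q$ and $K$ fixed. Split $g=g_1+g_2$ with $g_1=g\un_{B_K}$, and $W=W'+W''$ with $W''=W\chi(\cdot/K)$. For $K$ large, $\int g_1\ge1/2$.

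Let $|v_*|\le K$ and $\xi=|w|\zeta\perp(w-v_*)$. Then $|w+\xi|^2=|w|^2+2\xi\cdot v_*+|\xi|^2$. So $W(w+\xi)/W(w)\to(1+|\zeta|^2)^{-a/2}$, boundedly and locally in $C^2$ with respect to $\zeta$. Moreover
\[
\int_{\R^2}\big(1-(1+|\zeta|^2)^{-a/2}\big)|\zeta|^{-2-2s}\dd\zeta\ge cq^s.
\]
By \eqref{e:swap}, $Q(g_1,W)\le(-cq^s+C+o(1))|w|^\gamma W$.

Lemma~\ref{l:point} with $r=K$ and $P_i(t)\approx\max(t,K)^{-a}$ gives $|Q(g_2,W')|\le C_qK^{3-a}|w|^\gamma W$ for $|w|\ge2K$.

Finally, if $|v'|\le2K$ and $y\perp(v'-w)$, then $|w+y|^2\ge(1-o(1))(|w|^2+|y|^2)$. By \eqref{e:K}, $K_{g_2}(w,v')\le(C+o(1))|w|^\gamma W$. Hence
\[
Q(g_2,W'')(w)=\int W''(v')K_{g_2}(w,v')\dd v'\le(C+o(1))|w|^\gamma W.
\]
Choose $q$, then $K$, then $K_0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:relax}]
We have $F_0\le2W_a$, so $F\le3W_a$ on $[0,t_*]$. Suppose that $F\le3W_a$ on $[0,t]$ with $t\ge t_*$. Then $F\le4W_a$ on $[0,t+t_*]$.

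The entropy of $F_0$ relative to $\M$ tends to zero with $\eta_0$, and it does not increase in time. By Pinsker's inequality $\|F-\M\|_{L^1}$ is small. By Theorem~\ref{t:IS}, if $\eta_0$ is small then $F\le3W_a$ on $[t_*,t+t_*]\times B_{K_0}$. So $h_+=(F-3W_a)_+$ is supported in $\{|w|\ge K_0\}$, and Lemmas~\ref{l:chain} and~\ref{l:tail} give $\frac{\mathrm d}{\mathrm dt}\int h_+^2\le C\int h_+^2$. Thus $F\le3W_a$ on $[0,t+t_*]$, and by induction for all times.

Now take any sequence of such solutions $F^j$, with associated Maxwellians $\M^j$, and any times $T_j\to\infty$. There are intervals $[t_j,t_j+1]\subset[1,T_j]$ on which the integrated entropy dissipation tends to zero. By Theorem~\ref{t:IS} and the uniform decay, a subsequence of $F^j(t_j+\cdot)$ converges uniformly. The limit has no dissipation, so it equals $\lim\M^j$. Hence the entropy of $F^j$ relative to $\M^j$ tends to zero at time $t_j+1$, and therefore at time $T_j$. Pinsker's inequality, the H\"older bound and the decay give $\|F^j(T_j)-\M^j\|_\infty\to0$.
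\end{proof}

\subsection{Cuts}
For $p=(\bar m,\bar r,\bar V)$ let $\M_p(w)=\bar m\,\bar r^{-3}\M((w-\bar V)/\bar r)$. Given $R$, set $\delta=(2\pi)^{-1/2}\int_R^\infty e^{-t^2/2}\dd t$ and
\[
\PP_{\rm cut}=\big\{|\ln\bar m|\le2\delta,\quad|\ln\bar r+\delta R^2/6|\le\delta R,\quad|\bar V|\le\delta R^2\big\}.
\]
For $R$ large and $p\in\PP_{\rm cut}$, we have $\bar r<1$ and $\M_p\le2W_a$.

\begin{lemma}[Effect of a cut]\label{l:cut}
For $R$ large there is $\eta\in(0,\eta_0)$ with the following property. If $F_{\rm in}\ge0$ and $\M-\eta\le F_{\rm in}\le\M+\eta W_a$, then $F_0=F_{\rm in}\un_{\{w_1<R\}}$ satisfies the assumptions of Proposition~\ref{p:relax}. Its Maxwellian is $\M_p$, with $p$ in a fixed compact subset of the interior of $\PP_{\rm cut}$.
\end{lemma}

\begin{proof}
Take $F_{\rm in}=\M$. Per unit of initial mass, the cut removes a mass $\delta$, a momentum $O(\delta R)$, and an amount $\delta(R^2+O(1))$ from the second moment, which was $3$. So $\bar m=1-\delta$, $\bar V=O(\delta R)$ and $\bar r^2=1-\delta R^2/3+O(\delta)$. In general, $F_{\rm in}\to\M$ in $L^1(\br w^2\mathrm dw)$ uniformly as $\eta\to0$.
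\end{proof}

\subsection{Gratings}
For $\varrho>0$ set
\[
\T_1=\{t:\cos(t/\varrho)>0\},\qquad\T_2=\{t:\cos(t/\varrho)<-1/2\}.
\]

\begin{lemma}[Gratings only attenuate the core]\label{l:grating}
Fix $t_0>0$. Let $F\le5W_q$ be a solution on $(0,t_0)$ and on $(t_0,2t_0)$, with
\[
F(0^+)=\un_{\T_1}(w_1)F_{\rm in},\qquad F(t_0^+)=\un_{\T_2}(w_1)F(t_0^-),\qquad\M-\eta'\le F_{\rm in}\le\M+\eta'W_q.
\]
As $(\varrho,\eta')\to0$, $F(t_0^-)\to\M/2$ uniformly, and $F\to\M/6$ uniformly on $[\frac32t_0,2t_0]\times\R^3$.
\end{lemma}

\begin{proof}
$F(0^+)$ converges weakly to $\M/2$. By \S\ref{s:weak}, any limit of $F$ on $(0,t_0)$ is a solution with this initial datum, so it equals $\M/2$ by uniqueness. By Theorem~\ref{t:IS}, $F(t_0^-)$ converges uniformly. Hence $F(t_0^+)$ converges weakly to $\M/6$, and we repeat the argument.
\end{proof}

\section{The truncated problem}

We first construct a solution that is periodic in $x_\perp$. The exact parameters of the beam after a cut are not known in advance. They are unknowns of the problem, and the obstacles depend on them.

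\subsection{Steps}\label{s:steps}
The steps $n=0,\dots,N-1$ come in cycles of $J$ cuts followed by one wipe, where
\[
J=\Big\lceil\frac{6\ln6}{(3-\bar\kappa)\delta R^2}\Big\rceil.
\]
The step in position $j\in\{0,\dots,J\}$ of its cycle has the weight $a_n=q+\nu'(1-j/J)$. A cut has tolerance $\eta_n=\eta$, duration $T_n=T$ and a free parameter $p_n\in\PP_{\rm cut}$. A wipe has $\eta_n=\eta'$, $T_n=2t_0$ and $p_n=(1/6,1,0)$. Let $\PP$ be the compact convex set of all $p=(p_n)_{n<N}$.

Starting from $r_0$, $A_0=r_0^{-\bar\kappa}$, $V_0=e_3$ and $z_0=0$, and writing $p_n=(\bar m,\bar r,\bar V)$, define
\begin{gather*}
A_{n+1}=\bar m\,\bar r^{-3}A_n,\qquad r_{n+1}=\bar rr_n,\qquad V_{n+1}=V_n+r_n\bar V,\\
\tau_n=1/(A_nr_n^{3+\gamma}),\qquad z_{n+1}=z_n+V_{n,3}\tau_nT_n.
\end{gather*}
Set $V_*=V_N$, $Z=z_N$ and $\underline r=\min_\PP r_N$.

Over a cycle, $\sum\ln\bar m=-\ln6+O(R^{-2})$ and $\sum\ln\bar r=-\frac{\ln6}{3-\bar\kappa}+O(R^{-1})$. So the ratio of the increments of $\ln A_n$ and $-\ln r_n$ over a cycle is $\bar\kappa+O(R^{-1})$. We fix $R$ so large that this ratio lies in $(\kappa_2,\kappa_1)$. Then $r_n$ decays geometrically and, uniformly in $N$ and $p$,
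\begin{equation}\label{e:param}
r_n^{-\kappa_2}\lesssim A_n\lesssim r_n^{-\kappa_1},\qquad|V_n-V_*|\lesssim r_n,\qquad\eps_n:=\frac{r_n^{-\kappa}}{A_n}\lesssim r_n^{\kappa_2-\kappa},\qquad\tau_n\lesssim r_n^{2s}.
\end{equation}
In particular $Z\to0$ and $V_n\to e_3$ as $r_0\to0$, uniformly in $N$.

In step $n$, that is for $z_n\le z<z_{n+1}$, we use the variables
\[
w=\frac{v-V_n}{r_n},\qquad t=\frac{z-z_n}{V_{n,3}\tau_n},\qquad F=\frac f{A_n}.
\]
The equation $v\cdot\nabla_xf=Q(f,f)$ becomes
\begin{equation}\label{e:rescaled}
\frac{v_3}{V_{n,3}}\partial_tF+\tau_nv_\perp\cdot\nabla_{x_\perp}F=Q(F,F),
\end{equation}
where $Q$ now acts in $w$. We write $\bar F$ for the average of $F$ in $x_\perp$.

\subsection{Obstacles}
We work on $X=(\R/\ell\mathbb Z)^2\times(\R/\mathbb Z)$. Take the lenses of Lemma~\ref{l:mask} for a set $\T$, with $L=1/\underline r$ and thickness at most $\underline r/200$. In step $n$, a \emph{mask} at height $z'$ is their image under
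\[
z=z'+\ell V_{n,3}y_3/r_n,\qquad x_\perp=\ell y_\perp+(z-z')V_{n,\perp}/V_{n,3}.
\]
A trajectory with velocity $v$ corresponds to a line of slope
\[
\omega(v)=\frac{V_{n,3}}{r_n}\Big(\frac{v_\perp}{v_3}-\frac{V_{n,\perp}}{V_{n,3}}\Big).
\]
For $|v-e_3|\le1/3$ we have $|\omega|\le L$, and the first two derivatives of $\omega$ with respect to $w$ are bounded. As $r_0\to0$, $\omega_1\to w_1$ locally uniformly in $w$.

A cut has one mask, at height $z_n+\ell$, with $\T=(-\infty,R)$. A wipe has a mask with $\T_1$ at height $z_n+\ell$, and a mask with $\T_2$ at $t=t_0$. The \emph{solid} $\mathcal S_p$ is the union of all the lenses and of the wall $\{Z\le z\le1\}$. Its complement is the \emph{fluid}. On the solid we prescribe
\[
f_S=\mu(v)+\vartheta(z)A_0\M\big((v-e_3)/r_0\big),
\]
where $0\le\vartheta\le1$ is smooth, equals $1$ near $z=0$ and is supported in $(-1/4,\ell/2)$. Thus the beam enters through $z=0$, and the lenses emit $\mu$.

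\subsection{Truncation and existence}
Let $\ww=\br{v-V_*}^{-q}$, and fix $C_0$ such that $8\mu\le C_0\ww$ whenever $|V_*|\le2$. Define
\[
\B_n=C_0\big(r_n^2+|v-V_*|^2\big)^{-\kappa/2}\br{v-V_*}^{\kappa-q},\qquad\bb=\B_n/A_n.
\]
Then $C_0\ww\le\B_n\le\B_{n+1}$. By \eqref{e:param}, $\bb\lesssim\eps_n\br w^{-\kappa}$ everywhere and $\bb\approx\eps_n\br w^{-\kappa}$ on $\Z$. We truncate at the level
\[
U=8A_nW_{a_n}(w)+3\B_n\quad\text{in step }n,
\]
and in the wall we use the value of $U$ for $n=0$. By \eqref{e:param}, there is $C$ independent of $N$ and $r_0$ such that
\begin{equation}\label{e:Uinf}
\max(U,f_S)\le U_\infty:=C\big(r_N^2+|v-V_*|^2\big)^{-\kappa_1/2}\br{v-V_*}^{\kappa_1-q}.
\end{equation}
Fix also $\varphi_0=c\un_{\{|v-2e_3|<1/4\}}$ and a smooth $\varphi_1$, supported in $\{|v-2e_3|<1/2\}$, with $2\varphi_0\le\varphi_1\le\mu$.

Let $\pi:\R^5\to\PP_{\rm cut}$ be a continuous map that sends the mass, momentum and energy of $\M_p$ to $p$, for each $p\in\PP_{\rm cut}$. It exists by Tietze's theorem. For each cut we require
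\begin{equation}\label{e:readout}
p_n=\pi\Big(\int_{T-3}^{T-2}\!\!\int\chi(w/K_2)\,(1,w,|w|^2)\,\bar F\dd w\dd t\Big).
\end{equation}

\begin{proposition}[Existence and comparison]\label{p:exist}
Let $\Sigma=\Sigma(N,r_0)$ be large. There exist $p\in\PP$ and $f$ in the energy class on $X\times\R^3$ such that \eqref{e:readout} holds, $0\le f\le2U_\infty$, $f=f_S$ in the solid, and in the fluid
\begin{equation}\label{e:trunc}
v\cdot\nabla_xf-L_gf=S:=c_b(g\cg)g+\Sigma(g-f),\qquad g=\max(\min(f,U),\varphi_0).
\end{equation}
The integral \eqref{e:diss}, with $K_g$ in place of $K_f$, is finite.

Moreover, let $G$ be as in Lemma~\ref{l:chain}. Suppose that, in the region considered below, $G\ge f_S$ near the solid and $v\cdot\nabla_xG-L_gG\ge S$ almost everywhere in the fluid part of $\{f>G\}$.
\begin{enumerate}[(a).]
\item If the region is all of $X$, then $f\le G$.
\item If the region is a slab $z'<z<z''$, if $f\le G$ just after $z'$, and if $v_3>0$ on $\{f>G\}$, then $f\le G$ in the slab.
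\end{enumerate}
The same holds for lower bounds, with the inequalities between $f$, $f_S$, $G$ and $S$ reversed.
\end{proposition}

\begin{proof}
Let $\lambda_p$ be the distance to the fluid, and let $k\ge1$. Given $p\in\PP$ and $0\le f^0\le C_N\br v^{-q}$, define $g$ from $f^0$ as in \eqref{e:trunc} and consider the linear equation
\[
v\cdot\nabla_xf-L_gf+\Sigma f+k\lambda_p(f-f_S)=\big(\Sigma+c_b\,g\cg\big)g.
\]
By Lemma~\ref{l:point}, $|L_gU_\infty|+c_b(g\cg)U_\infty\le C_NU_\infty$. So $2U_\infty$ is a supersolution for $\Sigma$ large, also after an angular cutoff. With the cutoff, monotone iteration along characteristics gives a solution between $0$ and $2U_\infty$. Testing with $f-f_S$ bounds the dissipation and $k\iint\lambda_p(f-f_S)^2$, uniformly in $k$ and in the cutoff. A weak limit solves the linear equation without cutoff. It is in the energy class by Theorem~\ref{t:IS}, since $g\ge\varphi_0$, and it is unique by Lemma~\ref{l:chain}.

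For fixed $k$ these solutions are bounded in $L^2_xH^s_v$, and $v\cdot\nabla_xf$ is bounded in $L^2_xH^{-s}_v$, locally in $v$. By \cite{Bou} and the uniform decay they form a relatively compact subset of $L^2$. By uniqueness, $f$ depends continuously on $(f^0,p)$. Map $(f^0,p)$ to $f$ and to the right hand sides of \eqref{e:readout}. Schauder's theorem gives a fixed point $(f_k,p^k)$.

Along a subsequence, $p^k\to p$. We have $f_k\to f_S$ in the solid, and $f_k$ is compact in the fluid by \cite{Bou}. So $f_k\to f$ in $L^2$, and \eqref{e:readout}, \eqref{e:trunc} and the dissipation bound pass to the limit.

Apply \eqref{e:chain} to $h=f_k-G$. For $k$ large, the term $-2k\lambda_{p^k}(f_k-f_S)h_+$ is non-positive, and we drop it. So \eqref{e:chain} holds for $f$ across the whole region. There $h_+=0$ in the solid, so the right hand side is non-positive. In case (a), integration over $X$ gives $\iint(g\cg)h_+^2=0$. In case (b), $z\mapsto\iint v_3h_+^2\dd v\dd x_\perp$ is non-negative, non-increasing and initially zero.
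\end{proof}

When a bound is known just before some height, we apply (b) with $G$ extended backwards independently of $z$. We will use that
\[
S\le c_b(g\cg)U\ \text{ where }f\ge\varphi_0,\qquad S\ge0\ \text{ where }f\le U.
\]
It remains to prove that $\varphi_0\le f\le U$, for then \eqref{e:trunc} is the Boltzmann equation. From now on $(f,p)$ is given by Proposition~\ref{p:exist}.

\section{Barriers}

\subsection{Velocities away from the beam}

\begin{lemma}[The background]\label{l:far}
If $r_0$ is small, independently of $N$, then $f\ge\varphi_0$ everywhere and $f\le C_0\ww$ for $v\notin\Z$.
\end{lemma}

\begin{proof}
For $|v-e_3|\ge1/8$, Lemma~\ref{l:point} with $P_1$ and $P_2$ given by \eqref{e:Uinf} yields
\begin{equation}\label{e:farE}
\Lambda_g\lesssim\br v^{-\nu},\qquad E\lesssim\br v^\gamma\ww,
\end{equation}
with constants independent of $N$ and $r_0$. Hence $\varphi_1-Cz$ is a lower barrier on $0<z<Z$ for $C$ large. Since $Z$ is small, $f\ge\varphi_0$.

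For the upper bound, grazing velocities need some care. Take smooth functions $\zeta$ and $\alpha$ on $\R$, with $\un_{[-1,1]}\le\zeta\le\un_{[-2,2]}$, and with $\alpha$ odd, non-decreasing and equal to $1$ on $[1,\infty)$. For small $c_1$ and $h$ let
\[
\Phi=\zeta(v_3/h)+c_1\Big(1+\frac zZ\alpha(v_3/h)\Big)\in[0,3],\qquad G=\frac{C_0}4\ww\,(1+\Phi)+2\chi\big(8(v-e_3)\big)U_\infty.
\]
Extend $\Phi$ smoothly to the wall with values in $[0,3]$. For $r_0$ small, $G\ge f_S$ everywhere. Since $f\le2U_\infty$, we have $|v-e_3|>1/8$ on $\{f>G\}$.

Let $L_g^0$ be the part of $L_g$ with jumps $|\xi|\le1$. The cross term between $\ww$ and $\Phi$ is bounded by
\[
C\ww\int_{|\xi|\le1}|\xi|\,(|\xi|/h)^sK_g\dd\xi\lesssim h^{-s}\Lambda_g\ww.
\]
With \eqref{e:farE}, we obtain on $\{f>G\}$
\[
L_gG+S\le\frac{C_0}4\ww\,L_g^0\Phi+Ch^{-s}\br v^{-\nu}\ww.
\]
By \eqref{e:upper}, $L^0_g\zeta$ and $L^0_g\alpha$ are $O(h^{-2s}\br v^{-\nu})$.

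Suppose that $|v_3|\le h$. Then $\zeta(v_3/h)$ is at its maximum. For at least half of the $v_*$ in the support of $\varphi_0$, the vector $v-v_*$ makes an angle bounded below with the vertical axis. For these $v_*$, a fixed proportion of the jumps $\xi\perp(v-v_*)$ with $Ch\le|\xi|\le2Ch$ have $|\xi_3|>3h$. So \eqref{e:swap} and $g\ge\varphi_0$ give $L_g^0\zeta\le-ch^{-2s}\br v^{-\nu}$. Choosing $c_1$ and then $h$ small, we get $L_gG+S\le0\le v\cdot\nabla_xG$.

If $|v_3|>h$, then $v\cdot\nabla_xG\ge C_0c_1h\ww/(4Z)$, which exceeds $L_gG+S$ when $Z$ is small. Proposition~\ref{p:exist}(a) gives $f\le G$, and $G\le C_0\ww$ outside $\Z$.
\end{proof}

In particular $F\le\bb$ outside $\Z$. Upper barriers that are at least $\bb$ only need to be checked on $\Z$, where $v_3/V_{n,3}\ge1/2$.

\subsection{Velocities near the beam}
We work in step $n$ and write $W=W_{a_n}$. We fix a small exponent $c_*\in(0,1/2)$, determined in the next proof.

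\begin{lemma}[Propagation of bounds]\label{l:beam}
Let $t_1\in[0,T_n)$.
\begin{enumerate}[(a).]
\item Let $\psi=\psi(w)\ge0$ and $\beta\in[1,2]$. If $F\le\psi W+\beta\bb$ just before $t_1$, then for $t_1<t<T_n$,
\[
F\le\big(\psi+e(t)\br w^{-\nu_1}\big)W+\big(\beta+e(t)r_n^{2c_*}\big)\bb,\qquad e(t)=e^{C(t-t_1)}-1.
\]
\item Let $\M'$ be $\M$ or $\M_{p_n}$, let $\tilde\eta>0$, and let $r_0$ be small in terms of $\tilde\eta$. If $F\ge\M'-\tilde\eta$ just before $t_1$, then $F\ge\M'-\tilde\eta-C(t-t_1)$ until the next mask or the end of the step.
\end{enumerate}
The constant $C$ depends only on $q$, $R$ and $\|\psi\|_{C^2}$.
\end{lemma}

\begin{proof}
In the rescaled variables, $g\le8W+3\bb$. Apply Lemma~\ref{l:point} with $u=\br w$, taking each of $P_1$ and $P_2$ to be $W$ or $\eps_nu^{-\kappa}$. For $W$ we have $m_i\lesssim1$ and $n_1\lesssim u^{3-\nu}W$. For $\eps_nu^{-\kappa}$ we have, on $\Z$, $m_i\lesssim u^3\bb$ and $n_1\lesssim u^{3-\nu}\bb$. So on $\Z$ the quantity $E$ is bounded by a multiple of
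\[
u^\gamma W\ \text{ for the pair }(W,W),\qquad u^\gamma\bb\ \text{ for the mixed pairs},\qquad u^{3+\gamma}\bb^2\lesssim\eps_n\bb\ \text{ for }(\bb,\bb).
\]
Also $\Lambda_gW\lesssim u^{-\nu}W+\eps_nW\lesssim u^{-\nu}W+u^\gamma\bb$.

If $u\le\eps_n^{-1/(q+2)}$, then $\bb\lesssim u^{-\nu_1}W$. Otherwise $u^\gamma\le\eps_n^{|\gamma|/(q+2)}$. By \eqref{e:param}, all the terms above are therefore $O(u^{-\nu_1}W+r_n^{2c_*}\bb)$ for some $c_*>0$. Let $G$ be the right hand side in (a). On $\{F>G\}\subset\Z$ we obtain
\[
L_gG+S\lesssim(1+e)\big(u^{-\nu_1}W+r_n^{2c_*}\bb\big).
\]
This is at most $\frac12\partial_tG$ for $C$ large. Since $A_nG\ge\mu$, the masks cause no difficulty, and Proposition~\ref{p:exist}(b) gives (a).

In (b), the barrier is below $U/A_n$ and is positive only on a bounded set of $w$. There $S\ge0$ and $|L_g\M'|\lesssim\Lambda_g\lesssim1$.
\end{proof}

\subsection{Crossing a mask}
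Consider a mask of step $n$ with set $\T$. Let $z_-$ and $z_+$ be the heights at distance $\ell/4$ below and above its layer $0\le y_3\le1$. Let $\chi_\T$ be a smooth function of $\omega_1$, with values in $[0,1]$, equal to $1$ on $\T$ and to $0$ at distance more than $\underline r$ from $\T$.

\begin{lemma}[Crossing a mask]\label{l:cross}
Given $N$ and a bound on $\|\psi\|_{C^2}$, choose $\delta_0$ in Lemma~\ref{l:mask} small, and then $\ell$ small. Then the following hold.
\begin{enumerate}[(a).]
\item If $\beta\in[1,2]$ and $F\le\psi W+\beta\bb$ just before $z_-$, then $F\le\chi_\T\psi W\un_\Z+(\beta+\underline r)\bb$ just before $z_+$.
\item If $\varphi\in C^2_c(\Z\cap\{\omega_1\in\T\})$, then $\big|\int v_3(\bar F(z_+)-\bar F(z_-))\varphi\dd w\big|\le\underline r\|\varphi\|_{C^2}$.
\item $|F-\bar F|\le\underline r$ for $v\in\Z$, at all times $t$ at distance at least $\underline r$ from the masks and the wall.
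\end{enumerate}
\end{lemma}

\begin{proof}
(a) By Lemma~\ref{l:mask}(i) and compactness, there is a smooth function $\lambda\ge0$ of $y$, supported inside the lenses, whose integral along each line with $\omega_1\notin\T$ is at least $1$. Let $\Theta(x,v)$ be $\chi$ evaluated at twice the integral of $\lambda$ along the part of the trajectory that precedes $x$. Then $v\cdot\nabla_x\Theta=0$ in the fluid and $\Theta=1$ below the mask. Above the mask, $\Theta=0$ for $\omega_1\notin\T$. The $v$-derivatives of $\Theta$ are bounded independently of $\ell$, because $\Theta$ is a fixed function of $(y,\omega)$.

Let $\chi_\Z(v)$ be a cutoff equal to $1$ on $\Z$ and supported in $\{|v-e_3|\le1/3\}$. Then
\[
G=\chi_\Z\,\psi W\big(\chi_\T+(1-\chi_\T)\Theta\big)+\big(\beta+C'(z-z_-)\big)\bb
\]
is an upper barrier on $(z_-,z_+)$, for some $C'$ independent of $\ell$. It remains to note that $z_+-z_-\le C_N\ell$.

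(b) By Lemma~\ref{l:mask}(ii), there is a smooth function $\Theta'\in[0,1]$ on the space of lines that vanishes near the lines meeting a lens, and equals $1$ on $\{\omega_1\in\T\}$ outside a set of measure $2\delta_0$. Test \eqref{e:trunc} with $\Theta'\varphi$ on $(z_-,z_+)$. This function is supported in the fluid and is constant along trajectories, and its $v$-derivatives are bounded independently of $\ell$. So the collision and source terms contribute $O(\ell)\|\varphi\|_{C^2}$ to the average in $x_\perp$. Removing $\Theta'$ from the two boundary terms costs at most $C_N\delta_0\|\varphi\|_\infty$.

(c) Apply Theorem~\ref{t:IS} to \eqref{e:trunc}, using $g\ge\varphi_0$. At the points considered, $f$ is H\"older continuous with constants $C_N$. It is $\ell$-periodic in $x_\perp$, so its oscillation in $x_\perp$ tends to zero with $\ell$.
\end{proof}

From now on the masks and $\ell$ are chosen as in Lemma~\ref{l:cross}. We also take $\ell$ so small that $z_+-z_-$ and $\ell$ correspond to times less than $\underline r$.

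\section{One step of the cascade}

Let $\beta_0=1$ and $\beta_{n+1}=\beta_n+r_n^{c_*}$. For $r_0$ small, all the $\beta_n$ are less than $2$. The induction hypothesis, in the variables of step $n$, is
\begin{equation}\tag{H$_n$}
\M-\eta_n\le F\le\M+\eta_nW_{a_n}+\beta_n\bb\qquad\text{just before }z_n.
\end{equation}

\begin{proposition}[Induction step]\label{p:step}
The parameters (iii)--(v) of \S\ref{s:constants} can be chosen independently of $N$ so that, for each $n<N$, {\rm(H$_n$)} implies {\rm(H$_{n+1}$)} and the bound $F\le5W_{a_n}+2\bb$ throughout step $n$.
\end{proposition}

We will fix the parameters (iii) and (iv), and show that the conclusion holds eventually along a subsequence of any sequence of configurations with $r_0\to0$. This proves the proposition, by contradiction. The integers $N$ and $n$ may vary along the sequence, but we can assume that the type of the step and $a_n$ do not, and that $p_n$ converges.

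Lemmas~\ref{l:beam} and~\ref{l:cross} will be used a bounded number of times, and each use increases the coefficient of $\bb$ by $O(r_n^{2c_*})$. This coefficient therefore stays below $\beta_{n+1}$, and we simply call it $\beta$.

\subsection{The limit equation}

\begin{lemma}[Homogeneous limit]\label{l:limit}
Assume {\rm(H$_n$)}, and that $F\le5W+2\bb$ for $0<t<t_1$. Along a subsequence, $\bar F$ converges weakly on $(0,t_1)$ to a function $F_\infty\le5W$ that solves the homogeneous equation between masks. At each mask, $F_\infty$ is multiplied by $\un_\T(w_1)$. Its value $F_{\rm in}$ before the first mask, which is at $t=0$, satisfies $\M-\eta_n\le F_{\rm in}\le\M+\eta_nW$.

On each open interval between masks on which $F_\infty$ has positive mass, $F\to F_\infty$ locally uniformly in $(t,w)$, uniformly in $x_\perp$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:beam}, the bounds (H$_n$) persist up to the first mask, with errors that tend to zero. The assumption and Lemma~\ref{l:far} give $g=f$, so \eqref{e:rescaled} holds in the fluid. We test it with $\varphi\in C_c^2(\R^3_w)$ and average in $x_\perp$. By \S\ref{s:weak}, the functions $t\mapsto\int v_3\bar F\varphi\dd w$ are uniformly Lipschitz between masks. So a subsequence of $\bar F(t)$ converges weakly for every $t$ between masks. By Lemma~\ref{l:cross}(c) and \S\ref{s:weak}, the limit solves the homogeneous equation. Parts (a) and (b) of Lemma~\ref{l:cross} give the behaviour at the masks, since $\omega_1\to w_1$ and $\bb\to0$.

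If $F_\infty$ has positive mass, Lemma~\ref{l:cross}(c) bounds $\int_{B_\Lambda}F\dd w$ from below for some $\Lambda$, at every $x_\perp$ and locally uniformly in $t$. The function
\[
(t,Y,w)\mapsto A_n^{-1}f\big(z_ne_3+\tau_n(tV_n+r_nY),\,V_n+r_nw\big)
\]
solves \eqref{e:boltz} and is $O(\br w^{-\kappa})$. Theorem~\ref{t:IS} gives a uniform H\"older bound, and the convergence follows.
\end{proof}

\subsection{The wipe}\label{s:wipe}
Choose $t_0$ so that, for $\psi=2$ and $\psi=4$, the function $e$ of Lemma~\ref{l:beam} satisfies $e\le1$ when $t-t_1\le2t_0$.

\begin{proof}[Proof of Proposition~\ref{p:step} for a wipe]
Here $W=W_q$. Since $\M+\eta'W\le2W$, we have $F\le3W+\beta\bb$ on the whole step. It remains to prove (H$_{n+1}$). Recall that $A_{n+1}=A_n/6$, $r_{n+1}=r_n$ and $V_{n+1}=V_n$.

\emph{Step 1: Smallness in the old weight.} Lemma~\ref{l:beam} with $\psi=\eta'+\M/W$ gives
\[
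F\le\M+(\eta'+C\br w^{-\nu_1})W+\beta\bb,
\]
with $C$ independent of $\varrho$ and $\eta'$. So there is $K$ such that, if $\eta'\le\eta/100$, then $6F\le\frac\eta4W+6\beta\bb$ and $\M\le\frac\eta4$ for $|w|\ge K$. We now fix $\varrho$ and $\eta'$ so small that Lemma~\ref{l:grating} gives $|6F_\infty-\M|\le\frac\eta8W$ on $[\frac32t_0,2t_0]\times B_K$, and that $F_\infty$ has positive mass throughout. By Lemma~\ref{l:limit}, on any compact subinterval of $(\frac32t_0,2t_0)$ we eventually have
\begin{equation}\label{e:w1}
\M-\tfrac\eta4\le6F\le\M+\tfrac\eta4W+6\beta\bb.
\end{equation}

\emph{Step 2: Gain of decay.} Let $\psi_\varrho=\chi_\Z\Psi(\cos(\omega_1/\varrho))$, where $0\le\Psi\le1$ is smooth, $\Psi=1$ on $[-\frac18,1]$ and $\Psi=0$ on $[-1,-\frac14]$. Its $C^2$ norm in $w$ depends only on $\varrho$. For $r_0$ small, $\chi_{\T_1}\le\psi_\varrho$ and $\chi_{\T_2}\psi_\varrho=0$ on $\Z$.

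By Lemma~\ref{l:cross}(a), $F\le3\psi_\varrho W+\beta\bb$ after the first mask. By Lemma~\ref{l:beam},
\[
F\le(3\psi_\varrho+C_\varrho\br w^{-\nu_1})W+\beta\bb
\]
just before the second mask. That mask removes the term $\psi_\varrho$. One more application of Lemma~\ref{l:beam} gives, until the end of the step,
\begin{equation}\label{e:w2}
F\le C_\varrho\br w^{-\nu_1}W+\beta\bb.
\end{equation}

\emph{Step 3: Conclusion.} We fix $\nu'$ so small that
\[
\min\big(\tfrac\eta4,6C_\varrho\br w^{-\nu_1}\big)\le\big(\tfrac\eta4\big)^{1-\nu'/\nu_1}(6C_\varrho)^{\nu'/\nu_1}\br w^{-\nu'}\le\tfrac\eta2\br w^{-\nu'}.
\]
Since $\br w^{-\nu'}W_q\le W_{q+\nu'}$, \eqref{e:w1} and \eqref{e:w2} yield
\[
\M-\tfrac\eta2\le6F\le\M+\tfrac\eta2W_{q+\nu'}+6\beta\bb
\]
just before the time $2t_0-\delta_2$, for any fixed small $\delta_2$. Lemma~\ref{l:beam} propagates these bounds to the time $2t_0$, with errors $C\delta_2$ and $C\delta_2\br w^{-\nu_1}W_q\le C\delta_2W_{q+\nu'}$. For $\delta_2$ small this is (H$_{n+1}$).
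\end{proof}

\subsection{The cut}\label{s:cut}
For $p\in\PP_{\rm cut}$ let $W_p'(w)=\bar m\,\bar r^{-3}W_{a_{n+1}}((w-\bar V)/\bar r)$. This is the weight of the next step in the present variables. Since $a_{n+1}=a_n-\nu'/J$, we can choose $K_1$ and $\delta_1>0$ such that, for all $p\in\PP_{\rm cut}$,
\begin{equation}\label{e:K1}
5W\un_{\{|w|\ge K_1\}}+3\delta_1W\le\eta'W_p',\qquad3\delta_1\le\eta'\,\bar m\,\bar r^{-3}.
\end{equation}
By Proposition~\ref{p:relax} and Lemma~\ref{l:cut}, we can then choose $T$ and $K_2$ as follows. Let $F_\infty$ be any solution whose initial datum is as in Lemma~\ref{l:cut}, and let $p$ be the value that \eqref{e:readout} assigns to it. Then
\begin{equation}\label{e:T}
|F_\infty(t)-\M_p|\le\delta_1\min_{B_{2K_1}}W\qquad\text{on }\R^3,\text{ for }T-3\le t\le T.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{p:step} for a cut]
\emph{Step 1: The truncation is not active.} We show by induction on $i$ that $F\le4W+\beta\bb$ on $(0,it_0)$, as long as $it_0<T$. Lemma~\ref{l:beam} with $\psi=2$ gives this for $i\le2$. It also gives $K$, depending on $T$, such that $F\le4W+\beta\bb$ for $|w|\ge K$ on the whole step.

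Assume the claim for some $i\ge2$. Lemma~\ref{l:beam} with $\psi=4$ gives $F\le5W+\beta\bb$ up to the time $t_1=\min((i+2)t_0,T)$. So Lemma~\ref{l:limit} applies on $(0,t_1)$. By Lemma~\ref{l:cut} and Proposition~\ref{p:relax}, $F_\infty\le3W$. If $(i+1)t_0<T$, we thus eventually have $F\le4W$ on $[t_0,(i+1)t_0]\times B_K$. This is the claim for $i+1$. After finitely many steps we obtain $F\le5W+\beta\bb$ on $(0,T)$.

\emph{Step 2: Conclusion.} Lemma~\ref{l:limit} now applies on $(0,T)$. By \eqref{e:readout}, $p_n$ converges to the parameter $p$ in \eqref{e:T}. So for any fixed $\delta_2\in(0,1)$ we eventually have, just before the time $T-\delta_2$,
\[
\M_{p_n}-2\delta_1\le F\le\M_{p_n}+2\delta_1W+5\big(1-\chi(w/K_1)\big)W+\beta\bb.
\]
For the upper bound we used the convergence on $B_{2K_1}$, and Step 1 outside this ball. For the lower bound we used the convergence on the ball outside which $\M_{p_n}\le\delta_1$.

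The upper bound has the form $\psi W+\beta\bb$, with $\|\psi\|_{C^2}$ bounded independently of $\delta_2$. For $\delta_2$ small, Lemma~\ref{l:beam} shows that both bounds hold up to the time $T$ with $3\delta_1$ in place of $2\delta_1$. By \eqref{e:K1}, $\eta'\le\eta_{n+1}$ and $\B_n\le\B_{n+1}$, this implies (H$_{n+1}$).
\end{proof}

\section{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Fix the parameters (i)--(v) of \S\ref{s:constants}. By \eqref{e:param}, we can take $N$ so large that $A_N\ge4A$ for every $p\in\PP$. Choose $\Sigma$, the masks and $\ell$ as above, and let $(f,p)$ be given by Proposition~\ref{p:exist}.

\emph{Step 1: The periodic solution.} (H$_0$) holds because $f=f_S$ in the wall. By Proposition~\ref{p:step} and Lemma~\ref{l:far}, $\varphi_0\le f\le U$ in the fluid, and (H$_N$) holds. Hence $g=f$ and $v\cdot\nabla_xf=Q(f,f)$ in the fluid. There $f$ is continuous, by Theorem~\ref{t:IS}. The bound \eqref{e:Uinf} gives (ii). By (H$_N$), $f\ge A_N/4\ge A$ for $v$ near $V_*$ and $z$ in some interval $(Z',Z)$ above the last mask.

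\emph{Step 2: Boundary values on the lenses.} Let $x_0$ be on the boundary of a lens, and let $v_0$ point strictly into the fluid. Let $d(x)$ be the signed distance to this lens, positive in the fluid. Given $\delta_3>0$, consider
\[
G=\mu(v)+\delta_3+\Xi(x,v)+\Lambda\delta_4\big(e^{d(x)/\delta_4}-1\big),\qquad\Lambda\delta_4=\delta_3/2.
\]
Here $\Xi\ge0$ is smooth and bounded, vanishes at $(x_0,v_0)$, and exceeds $\sup f+\sup f_S$ outside a small neighbourhood of this point. The last term is modified away from $x_0$ so as to be smooth, bounded and at least $-\delta_3/2$. In the fluid part of the neighbourhood, $v\cdot\nabla d$ is bounded below by a positive constant. So $G$ is an upper barrier for $\Lambda$ large, and Proposition~\ref{p:exist}(a) gives $\limsup f\le\mu(v_0)+\delta_3$ at $(x_0,v_0)$. The barrier $2\mu-G$ gives the matching lower bound. Thus $f$ takes the value $\mu$ continuously on the incoming boundary of the lenses.

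\emph{Step 3: A bounded domain.} Extend $f$ periodically in $x_\perp$. The lenses lie in finitely many disjoint horizontal slabs, each of thickness at most $\ell/100$. The number $L_0$ of slabs does not depend on $\ell$. In each slab the lenses form a square lattice of mesh $\ell$, and their horizontal diameter is at most $\ell/3$.

For each slab choose a square with slightly rounded corners, whose sides run midway between the rows and the columns of its lattice. We take these squares nested and decreasing with the height. We take the distance between consecutive ones comparable to $\ell$ plus the difference of their heights, with a large constant. There is then a smooth function $H(x_\perp)$, with $|\nabla H|\le1$ and $Z'<\max H<Z$, whose graph crosses each slab within $\ell/10$ of the corresponding square. This graph meets no lens.

Let $\Omega$ be the region $\{\ell/4<z<H(x_\perp)\}$, with its bottom edge rounded inside $\{z<\ell/2\}$ and with the lenses removed. It is connected and has a smooth boundary. Its diameter is $O(Z+L_0\ell)$, so we may assume $\Omega\subset B_1$. Its outer boundary lies in the fluid, where $f$ is continuous. By Steps 1 and 2, $f$ is a stationary solution in $\Omega$ in the sense of Definition~\ref{d:sol}, with $f_b=f|_{\Gamma_-}$. Properties (ii) and (iii) hold.

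\emph{Step 4: The in-flow data.} On the lenses, $f_b=\mu$. On the part of the outer boundary where $z<\ell$, we have $f\le8A_0W_{a_0}+3\B_0\le C\br v^{-q}$, where $C$ depends on $r_0$ but not on $N$. On the rest of the outer boundary, $n_3\ge1/\sqrt2$. There $v\cdot n<0$ implies $|v-e_3|\ge1/\sqrt2$, so $f_b\le C_0\ww$ by Lemma~\ref{l:far}. This proves (i).
\end{proof}

\end{document}
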